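# Multifractal zeta-functions and the counting of words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mijović and Olsen proved that the abscissae of convergence of their multifractal zeta-functions are given by a coarse multifractal spectrum and by a variational principle. We give a short proof of their two main theorems. The upper bound comes from rotating periodic words, and the lower bound from permuting blocks. The only fact needed from ergodic theory is that normalised block entropies decrease to the entropy. The argument also shows that the upper and lower coarse spectra agree, that fixed targets may lie in any metric space, and that bounded distortion is unnecessary.

## 1. Introduction.

Multifractal analysis sorts points by their local behaviour, such as the scaling exponent of a measure or the limit of a Birkhoff average, and asks for the size of each class. One way to measure this size is to sum a Dirichlet series over the cylinders with the prescribed behaviour and to find its abscissa of convergence; see Lapidus & Rock [LaRo] and Baker [Ba].

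Mijović & Olsen [MiOl1] did this on the full shift, prescribing the value of an arbitrary continuous function of the empirical measure. They identified the abscissa with a coarse multifractal spectrum, and with a supremum of ratios of entropy to Lyapunov exponent. Versions for pressure and for dynamical zeta-functions followed in [Ol, MiOl2]. The purpose of this paper is to prove the main theorems of [MiOl1] by elementary counting.

**1.1. Previous work and present work.**

*Previous work.* The upper bound in [MiOl1] rests on the large deviation principle for empirical measures, Varadhan's theorem and the semicontinuity of entropy. The lower bound approximates an invariant measure by ergodic Gibbs measures. It computes their Hausdorff dimensions from the Birkhoff and Shannon–McMillan–Breiman theorems, and returns to the coarse spectrum through box dimension and a semicontinuity lemma.

One can also start from general results on large deviations [El, CuJaPiSh] or on generic points [FaLiPe], but the work is then done in the proofs of those results. For example, the lower count in [FaLiPe] uses the ergodic decomposition, the Birkhoff and Egorov theorems, and Katok's entropy formula.

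*Present work.* We use none of these tools. The upper bound is one entropy inequality followed by a finite subcover. The lower bound is one multinomial coefficient, and it applies directly to every invariant measure, whether or not it is ergodic or fully supported.

**1.2. An example illustrating the ideas.** Consider the words of length $n$ in the letters $1,2$ whose proportion of $1$'s lies in an interval $J$. Put $H(q)=-q\log q-(1-q)\log(1-q)$.

*(1) Rotation.* Choose one of these words uniformly at random. The family is closed under rotation, so all letters of the random word have the same law $(q,1-q)$, and $q\in J$ by convexity. Subadditivity of entropy bounds the size of the family by $e^{nH(q)}$.

*(2) Permutation.* If one word of the family has proportion $q$, then all its $\binom n{qn}=e^{nH(q)+O(\log n)}$ rearrangements belong to the family.

Sections 5 and 6 carry out these two counts with blocks in place of letters.

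**1.3. Sources of the ideas.** Both counts have classical origins. Bounding a cardinality by the entropy of a uniform measure is the method of Massey [Ma], and of Misiurewicz's proof of the variational principle [Mis]. Convex sets are used in the same way by Csiszár [Cs], and a related counting bound is due to Bowen [Bo]. Passing from local to global bounds by compactness is part of the Ruelle–Lanford method; see [CuJaPiSh]. Counting rearrangements goes back to Besicovitch [Be] and Eggleston [Eg], and free concatenation of good words is used in [FaFe, FaFeWu].

From [MiOl1] we take the framework, the division into three inequalities, the use of periodic measures, and the ideas of the short Sections 7 and 8. We use none of its results. Our contribution is to arrange the two counts so that no further machinery is needed.

Section 2 states the results and Section 3 gives two applications. The proofs are in Sections 4–8. The Euler product of [MiOl1] is a separate matter and is not discussed.

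## 2. Statements of main results.

**2.1. Main definitions.** Let $\Sigma=\{1,\dots,N\}$, and let $S$ be the shift on $\Sigma^{\mathbb N}$. A word is an element $w$ of some $\Sigma^n$ with $n\ge1$. Its length is $|w|=n$ and its cylinder is $[w]$. The prefix of length $n$ of $x\in\Sigma^{\mathbb N}$ is $x|n$.

We write $\mathcal P$ for the Borel probability measures on $\Sigma^{\mathbb N}$ with the weak topology, $\mathcal P_S$ for the invariant ones, and $h(\mu)$ for the entropy of $\mu\in\mathcal P_S$. The empirical measures are
$$L_nx=\frac1n\sum_{i=0}^{n-1}\delta_{S^ix}.$$
Our conventions are $\log0=\sup\varnothing=-\infty$, $\ 0\log0=0$ and $\operatorname{dist}(\cdot,\varnothing)=\infty$.

Throughout, $X$ is a metric space, $U:\mathcal P\to X$ is continuous, and $\Lambda:\Sigma^{\mathbb N}\to\mathbb R$ satisfies the following conditions.

- (C1) $\Lambda$ is continuous.
- (C2) $c_{\min}\le\Lambda\le c_{\max}<0$ for some real constants $c_{\min},c_{\max}$.
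- (C3) For some $c\ge1$, we have $\big|\sum_{i=0}^{n-1}(\Lambda S^ix-\Lambda S^iy)\big|\le\log c$ whenever $x|n=y|n$.

For $w\in\Sigma^n$ and $\nu\in\mathcal P$, put
$$s_w=\sup_{x\in[w]}\exp\sum_{i=0}^{n-1}\Lambda S^ix,\qquad \lambda(\nu)=-\int\Lambda\,d\nu .$$
For $C\subseteq X$ and $r>0$, put $B(C,r)=\{z\in X\mid\operatorname{dist}(z,C)\le r\}$. The interior of a set $A$ is $A^\circ$.

**Definition. The zeta-functions.** For $A,C\subseteq X$ and $r>0$, let
$$\zeta_A(s)=\sum_{w:\ UL_{|w|}[w]\subseteq A}s_w^{\,s},\qquad \zeta_C(s;r)=\zeta_{B(C,r)}(s).$$
The abscissa of convergence of $\zeta_A$ is $\sigma_{\rm ab}(\zeta_A)=\inf\{t\in\mathbb R\mid\zeta_A(t)<\infty\}$.

**Definition. The coarse multifractal spectra.** Let $\widehat w$ be $w$ without its last letter, with $s_{\widehat w}=1$ if $|w|=1$. Write $s_w\approx\delta$ if $s_w\le\delta<s_{\widehat w}$. Let $N_\delta(A)$ be the number of words $w$ with $s_w\approx\delta$ and $UL_{|w|}[w]\subseteq A$, and put
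$$\underline g(A)=\liminf_{\delta\searrow0}\frac{\log N_\delta(A)}{-\log\delta},\qquad \overline g(A)=\limsup_{\delta\searrow0}\frac{\log N_\delta(A)}{-\log\delta}.$$
The lower and upper coarse spectra are
$$\underline f(C)=\lim_{r\searrow0}\underline g(B(C,r)),\qquad \overline f(C)=\lim_{r\searrow0}\overline g(B(C,r)).$$

Finally, for $A\subseteq X$ we write
$$D(A)=\sup_{\mu\in\mathcal P_S,\ U\mu\in A}\ \frac{h(\mu)}{\lambda(\mu)} .$$
All these quantities are monotone in the target set, so the limits as $r\searrow0$ above and below exist.

**2.2. First main result. The shrinking target approach.** The following is [MiOl1, Theorem 2.1], with the equality for $\overline f$ added.

**Theorem 2.1. Shrinking targets.** *Let $C\subseteq X$ be closed.*

1. *The coarse spectra:* $\displaystyle\lim_{r\searrow0}\sigma_{\rm ab}(\zeta_C(\cdot;r))=\underline f(C)=\overline f(C)$.
2. *The variational principle:* $\displaystyle\lim_{r\searrow0}\sigma_{\rm ab}(\zeta_C(\cdot;r))=D(C)$.

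We will establish three inequalities, in which $C\subseteq X$ is closed and $A\subseteq X$ is arbitrary:
$$\lim_{r\searrow0}\sigma_{\rm ab}(\zeta_C(\cdot;r))\le D(C),\tag{2.1}$$
$$D(A^\circ)\le\underline g(A),\tag{2.2}$$
$$\overline g(A)\le\sigma_{\rm ab}(\zeta_A).\tag{2.3}$$
They imply Theorem 2.1. Indeed, $C\subseteq B(C,r)^\circ$, so (2.2) and (2.3) give
$$D(C)\le\underline g(B(C,r))\le\overline g(B(C,r))\le\sigma_{\rm ab}(\zeta_C(\cdot;r)),$$
and by (2.1) all these terms tend to $D(C)$ as $r\searrow0$. The three inequalities are proved in Sections 5, 6 and 7, respectively.

**2.3. Second main result. The fixed target approach.**

**Definition. Inner continuity.** Put $I(C,r)=\{z\in C\mid\operatorname{dist}(z,\partial C)\ge r\}$. We call $\underline f$ inner continuous at $C$ if $\underline f(I(C,r))\to\underline f(C)$ as $r\searrow0$.

For $X=\mathbb R^d$, the next result is [MiOl1, Theorem 2.2]. It is proved in Section 8.

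**Theorem 2.2. Fixed targets.** *Let $C\subseteq X$ be closed, and let $\underline f$ be inner continuous at $C$.*

1. *The coarse spectrum:* $\sigma_{\rm ab}(\zeta_C)=\underline f(C)$.
2. *The variational principle:* $\sigma_{\rm ab}(\zeta_C)=D(C)$.

## 3. Applications: self-similar measures and Birkhoff averages.

Nothing in this section is used in the proofs.

**3.1. Self-similar measures.** Take ratios $\rho_i\in(0,1)$ and a probability vector $(p_i)$ with positive entries. Let $\rho_w$ and $p_w$ be their products along $w$, and put
$$\Lambda(x)=\log\rho_{x_1},\qquad U\nu=\frac{\sum_i\nu[i]\log p_i}{\sum_i\nu[i]\log\rho_i}.$$
Then $\zeta_{\{\alpha\}}(s;r)$ is the sum of $\rho_w^s$ over the words with $|\log p_w/\log\rho_w-\alpha|\le r$. Among invariant measures with given letter frequencies, the Bernoulli measure has the largest entropy. Hence Theorem 2.1 gives
$$\lim_{r\searrow0}\sigma_{\rm ab}(\zeta_{\{\alpha\}}(\cdot;r))=\sup_q\frac{\sum_iq_i\log q_i}{\sum_iq_i\log\rho_i},$$
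where $q$ runs over the probability vectors with $\sum_iq_i\log p_i=\alpha\sum_iq_i\log\rho_i$. For the relation to the Hausdorff spectrum under the Open Set Condition, see [MiOl1, Section 3].

**3.2. Birkhoff averages.** Let $\varphi:\Sigma^{\mathbb N}\to\mathbb R^d$ be continuous, let $U\nu=\int\varphi\,d\nu$, and let $C\subseteq\mathbb R^d$ be closed. Sum $s_w^s$ over the words $w$ for which the average of $\varphi$ along the periodic orbit of $www\ldots$ lies in $B(C,r)$. This series contains every term of $\zeta_C(s;r)$, and it is the series bounded in Theorem 5.2 below. Its abscissa therefore tends to $D(C)$ as $r\searrow0$. This is [MiOl1, Theorem 3.7(1)] without the Lipschitz assumption.

## 4. Preliminary results.

We collect the standard facts that we use. The spaces $\mathcal P$ and $\mathcal P_S$ are compact, and $\mathcal P$ has a base of convex open sets. Weak convergence is equivalent to convergence on every cylinder. The function $\lambda$ is positive and continuous on $\mathcal P$. The block entropies
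$$H_n(\nu)=-\sum_{w\in\Sigma^n}\nu[w]\log\nu[w]$$
are also continuous on $\mathcal P$, and by [Wa, Theorems 4.10 and 4.18],
$$\tfrac1nH_n(\nu)\ \text{ decreases to }\ h(\nu)\qquad\text{for every }\nu\in\mathcal P_S.\tag{4.1}$$
Since $\sum_{i<n}\Lambda S^ix=-n\lambda(L_nx)$, Condition (C3) gives
$$e^{-n\lambda(L_nx)}\le s_{x|n}\le c\,e^{-n\lambda(L_nx)}.\tag{4.2}$$

The next lemma says that lower bounds on frequencies are enough to force closeness to a measure. It allows us to ignore all occurrences of a word that cross the boundary between two blocks.

**Lemma 4.1.** *Let $G\subseteq\mathcal P$ be open and let $\mu\in G$. There is $j\ge1$ such that $G$ contains every $\nu\in\mathcal P$ with*
$$\nu[v]\ge(1-\tfrac1j)\,\mu[v]\quad\text{for all }v\in\Sigma^j.\tag{4.3}$$

*Proof.* Otherwise, choose for each $j$ a measure $\nu_j\notin G$ satisfying (4.3). Fix a word $u$ and let $j\ge|u|$. Summing (4.3) over the $v$ that begin with $u$, and then over those that do not, gives
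$$\nu_j[u]\ge(1-\tfrac1j)\mu[u],\qquad 1-\nu_j[u]\ge(1-\tfrac1j)(1-\mu[u]).$$
Thus $\nu_j[u]\to\mu[u]$ for every $u$, so $\nu_j\to\mu$. This is impossible because $G$ is open. $\square$

## 5. Proof of inequality (2.1).

In this section we rotate words. For a word $w$, let $\overline w=www\ldots$ and $\mu_w=L_{|w|}\overline w$. The measure $\mu_w$ is invariant and belongs to $L_{|w|}[w]$.

**Lemma 5.1.** *Let $V\subseteq\mathcal P$ be convex, and suppose that $\frac1kH_k\le a$ on $V$. If $n\ge k$, then at most $e^{an}$ words $w\in\Sigma^n$ satisfy $\mu_w\in V$.*

*Proof.* Let $F$ be the set of these words, which we may assume is non-empty. Let $\nu$ be the uniform probability measure on the points $\overline w$ with $w\in F$. Moving the first letter of $w$ to the end replaces $\overline w$ by $S\overline w$ and does not change $\mu_w$. So $S$ permutes these points, and $\nu$ is invariant. Consequently
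$$\nu=\frac1n\sum_{i=0}^{n-1}\nu\circ S^{-i}=\frac1{|F|}\sum_{w\in F}\mu_w\in V.$$
The points lie in distinct cylinders of length $n$, so (4.1) gives
$$\log|F|=H_n(\nu)\le\tfrac nkH_k(\nu)\le an.\qquad\square$$

**Theorem 5.2.** *Let $C\subseteq X$ be closed and let $t>D(C)$ be real. There is $r>0$ such that*
$$\sum_{w:\ U\mu_w\in B(C,r)}s_w^t<\infty.\tag{5.1}$$
*In particular, (2.1) holds.*

*Proof.* Let $\mu\in\mathcal P_S$ with $U\mu\in C$. Then $h(\mu)<t\lambda(\mu)$, so by (4.1) we can choose $k$ and real numbers $a,b$ with
$$\tfrac1kH_k(\mu)<a<b<t\lambda(\mu).$$
By continuity, $\frac1kH_k<a$ and $t\lambda>b$ on some convex open neighbourhood $V_\mu$ of $\mu$. If $|w|=n$ and $\mu_w\in V_\mu$, then (4.2) with $x=\overline w$ gives $s_w^t\le c^{|t|}e^{-bn}$. By Lemma 5.1, there are at most $e^{an}$ such words when $n\ge k$. Since $a<b$,
$$\sum_{w:\ \mu_w\in V_\mu}s_w^t<\infty.\tag{5.2}$$

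As $C$ is closed, the sets $V_\mu$ and the open sets
$$O_r=\{\nu\in\mathcal P\mid\operatorname{dist}(U\nu,C)>r\},\qquad r>0,$$
together cover the compact set $\mathcal P_S$. The sets $O_r$ are nested, so $\mathcal P_S$ is covered by a single $O_r$ and finitely many $V_\mu$. If $U\mu_w\in B(C,r)$, then $\mu_w\notin O_r$, so $\mu_w$ lies in one of these $V_\mu$. Hence (5.1) follows from (5.2).

Since $\mu_w\in L_{|w|}[w]$, every term of $\zeta_C(t;r)$ occurs in (5.1). Thus $\sigma_{\rm ab}(\zeta_C(\cdot;r))\le t$. As $t>D(C)$ was arbitrary, (2.1) follows, including the case $D(C)=-\infty$. $\square$

## 6. Proof of inequality (2.2).

In this section we permute blocks. Inequality (2.2) is a restatement of the following theorem.

**Theorem 6.1.** *Let $A\subseteq X$, and let $\mu\in\mathcal P_S$ with $U\mu\in A^\circ$. Then $\underline g(A)\ge h(\mu)/\lambda(\mu)$.*

*Proof.* Fix $\ell>\lambda(\mu)$. Apply Lemma 4.1 to the open set
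$$G=\{\nu\in\mathcal P\mid U\nu\in A^\circ,\ \lambda(\nu)<\ell\}$$
to obtain $j$, and put $k=j^2$.

For $m\ge1$, take $m_u=\lceil m\mu[u]\rceil$ copies of each block $u\in\Sigma^k$. Let $W$ be the set of words obtained by concatenating all these blocks in any order. The words in $W$ have the common length $p=k\sum_um_u$, and $|W|=(\sum_um_u)!\big/\prod_um_u!$. As $m\to\infty$ we have $p=km+O(1)$, and Stirling's formula and (4.1) give
$$\frac{\log|W|}{p}\to\frac{H_k(\mu)}k\ge h(\mu).\tag{6.1}$$
Since $(k-j+1)/k>1-1/j$, all sufficiently large $m$ satisfy
$$\frac{m(k-j+1)}p>1-\frac1j.\tag{6.2}$$
Fix such an $m$, and let $E\subseteq\Sigma^{\mathbb N}$ be the set of infinite concatenations of words from $W$.

*Claim 1. There is $n_0\ge1$ such that $L_n[x|n]\subseteq G$ for all $x\in E$ and $n\ge n_0$.*

*Proof of Claim 1.* For $v\in\Sigma^j$, let $\#_v(u)$ be the number of occurrences of $v$ inside $u$, with overlaps allowed. Invariance of $\mu$ gives
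$$\sum_{u\in\Sigma^k}\mu[u]\,\#_v(u)=\sum_{i=0}^{k-j}\mu(S^{-i}[v])=(k-j+1)\mu[v].$$
So $v$ occurs at least $m(k-j+1)\mu[v]$ times inside each word of $W$. Every $y\in[x|n]$ begins with $\lfloor n/p\rfloor$ words of $W$, whence
$$(L_ny)[v]\ge\frac{\lfloor n/p\rfloor}{n}\,m(k-j+1)\,\mu[v].$$
The coefficient of $\mu[v]$ does not depend on $x$, $y$ or $v$, and by (6.2) it exceeds $1-1/j$ for all large $n$. For such $n$ the measure $L_ny$ satisfies (4.3), so it lies in $G$. This proves Claim 1.

*Claim 2. If $0<\delta<e^{n_0c_{\min}}$, then $N_\delta(A)\ge|W|^q$, where $q=\big\lfloor\frac{-\log\delta}{\ell p}\big\rfloor$.*

*Proof of Claim 2.* By (C2), $e^{nc_{\min}}\le s_{x|n}\le e^{nc_{\max}}$. So for $x\in E$ there is a least $n$ with $s_{x|n}\le\delta$, and this $n$ exceeds $n_0$. By minimality $s_{x|n}\approx\delta$, and by Claim 1 the word $x|n$ is counted in $N_\delta(A)$. Claim 1 and (4.2) also give
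$$e^{-n\ell}\le e^{-n\lambda(L_nx)}\le s_{x|n}\le\delta,$$
so $n\ge qp$. Thus $x|n$ begins with the first $q$ words of $W$ that make up $x$. These can be chosen in $|W|^q$ ways, and different choices give different words $x|n$. This proves Claim 2.

Claim 2 shows that $\underline g(A)\ge\log|W|/(\ell p)$. Letting $m\to\infty$ and using (6.1), we obtain $\underline g(A)\ge h(\mu)/\ell$. Now let $\ell\searrow\lambda(\mu)$. $\square$

## 7. Proof of inequality (2.3).

Here we compare the series with its terms at a single scale.

**Theorem 7.1.** *Let $A\subseteq X$ and $t\in\mathbb R$. If $\zeta_A(t)<\infty$, then $\overline g(A)\le t$. In particular, (2.3) holds.*

*Proof.* Put $\kappa=e^{c_{\min}}/c<1$. For $w\in\Sigma^n$ and any $x\in[w]$, Conditions (C2) and (C3) give
$$s_w\ge e^{c_{\min}}\exp\sum_{i=0}^{n-2}\Lambda S^ix\ge\kappa\,s_{\widehat w}.$$
If $s_w\approx\delta$, then $\kappa\delta<s_w\le\delta$, and so $s_w^t\ge\kappa^{|t|}\delta^t$. Summing over the words counted in $N_\delta(A)$ yields
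$$\kappa^{|t|}\,\delta^t\,N_\delta(A)\le\zeta_A(t).$$
Take logarithms, divide by $-\log\delta$, and let $\delta\searrow0$. $\square$

This completes the proof of Theorem 2.1.

## 8. Proof of Theorem 2.2.

The set $I(C,r)$ is closed and is contained in $C\setminus\partial C=C^\circ$. Theorem 2.1, (2.2) and (2.3) therefore give
$$\underline f(I(C,r))=D(I(C,r))\le D(C^\circ)\le\sigma_{\rm ab}(\zeta_C).$$
On the other hand, monotonicity and Theorem 2.1 give
$$\sigma_{\rm ab}(\zeta_C)\le\lim_{r\searrow0}\sigma_{\rm ab}(\zeta_C(\cdot;r))=D(C)=\underline f(C).$$
Letting $r\searrow0$ in the first display and using inner continuity proves both statements. $\square$

**Remark. Bounded distortion can be dropped.** Assume only (C1) and (C2). Define $c_n$ by
$$\log c_n=\sum_{i=1}^n\ \sup_{x|i=y|i}|\Lambda x-\Lambda y|.$$
Then (C3) holds at length $n$ with $c_n$ in place of $c$, and $\log c_n=o(n)$ by uniform continuity. Condition (C3) was used in two places.

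- In the proof of (5.2), the factor $c^{|t|}$ becomes $c_n^{|t|}=e^{o(n)}$, and the series still converges.
- In Section 7, a word with $s_w\approx\delta$ satisfies $\delta<e^{(|w|-1)c_{\max}}$, so its length is $O(-\log\delta)$. The constant $\kappa$ therefore becomes $\delta^{o(1)}$, uniformly over these words, and the conclusion is unchanged.

Hence Theorems 2.1 and 2.2 hold for every continuous $\Lambda<0$.
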